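\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathrm{D_{cc}}}
\newcommand{\CCone}{\mathrm{D_{cc}^{\rightarrow}}}
\newcommand{\DTP}{\mathrm{DT^{\oplus}}}
\newcommand{\NADTP}{\mathrm{NADT^{\oplus}}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Und}{\operatorname{Und}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cube}{\{0,1\}^n}

\title{Two-Way Communication Complexity of Partial XOR Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every Boolean function $f$ on $n$ bits defines the XOR function $F(x,y)=f(x\oplus y)$. Hatami, Hosseini and Lovett (2018) proved that for total $f$ the deterministic communication complexity of $F$ and the parity decision tree complexity of $f$ are polynomially related. Podolskii and Sluch (2024) showed that this fails for partial functions, and asked whether a bound on the number of undefined inputs restores it.

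We answer this question and, more generally, determine where a function can be allowed to be undefined. For $U\subseteq\cube$, let $2^{-\sigma(U)}$ be the largest density of a rectangle $A\times B$ with $A\oplus B\subseteq U$. If $f$ is defined outside $U$ and $F$ has a protocol of cost $t\le(\sigma(U)-8)/3$, then $F$ extends to a total XOR function of communication complexity $O(t)$. Hence $f$ has a parity decision tree of depth $O(t^6)$. Conversely, for every nonempty $U$ some $f$ defined outside $U$ has communication complexity at most $\sigma(U)+O(\log n)$ and requires $\sqrt n$ parity queries. Thus the polynomial relation holds for all functions defined outside $U$ if and only if $\sigma(U)\ge n^{\Omega(1)}$.

In terms of cardinality, we show that any $2^{n-t-8}$ undefined inputs can be allowed, which is optimal up to a factor polynomial in $n$. The location of the undefined inputs matters much more than their number: it is enough for $f$ to be defined on one fixed set of $O(8^tn)$ points.

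The main tool is a linear-algebraic procedure that turns a nearly shift-invariant protocol into a protocol for a total XOR function.
\end{abstract}

\section{Introduction}

Alice holds $x\in\cube$, Bob holds $y\in\cube$, and they exchange bits in order to compute $F(x,y)$. The least number of bits that suffices for a deterministic protocol is denoted by $\CC(F)$. We consider XOR functions, that is, functions of the form $F(x,y)=f(x\oplus y)$.

One way to compute an XOR function is to simulate a parity decision tree for $f$, at the cost of two bits per query. This gives $\CC(F)\le2\DTP(f)$, where $\DTP(f)$ is the least depth of such a tree. A lifting theorem for the XOR gadget says that no protocol does much better. Two such theorems are known for total $f$. The one-way complexity $\CCone(F)$ equals the number $\NADTP(f)$ of non-adaptive parity queries needed for $f$~\cite{MO,GOSSW}. For two-way protocols, Hatami, Hosseini and Lovett~\cite{HHL} proved that $\DTP(f)=O(\CC(F)^6)$.

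A conjecture recorded by Loff and Mukhopadhyay~\cite{LM} proposed a similar relation for partial functions. Podolskii and Sluch~\cite{PS} refuted it with a function satisfying $\CCone(F)=O(\log n)$ and $\DTP(f)=\Theta(\sqrt{n\log n})$. In the one-way model they also proved a positive result: if $\CCone(F)=t$ and $f$ has $O(2^{n-t}/\sqrt{n-t})$ undefined inputs, then $\NADTP(f)=t$. They left open whether the theorem of~\cite{HHL} also survives a limited number of undefined inputs. We are not aware of earlier progress on this question.

\paragraph*{Our results.}
We fix an arbitrary set $U\subseteq\cube$ and ask when lifting holds for all functions that are defined outside $U$. The answer is governed by one parameter. Let $2^{-\sigma(U)}$ be the largest density of a rectangle $A\times B$ such that $x\oplus y\in U$ for all $(x,y)\in A\times B$. We prove that every nonempty $U$ has a threshold of order $\sigma(U)$, up to an additive $O(\log n)$.

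\begin{itemize}
\item If $f$ is defined outside $U$ and $t=\CC(F)\le(\sigma(U)-8)/3$, then $f$ has a total extension whose XOR function has communication complexity $O(t)$. In particular, $\DTP(f)=O(t^6)$ (Theorem~\ref{thm:main}).
\item Some $f$ defined outside $U$ has $\CC(F)\le\sigma(U)+O(\log n)$ and $\DTP(f)\ge\sqrt n$ (Theorem~\ref{thm:separation}).
\end{itemize}

It follows that the two measures are polynomially related on the functions defined outside $U$ exactly when $\sigma(U)\ge n^{\Omega(1)}$ (Corollary~\ref{cor:iff}). In this sense, large undefined rectangles are the only obstruction to lifting. The exponent $6$ comes entirely from~\cite{HHL}. Our reduction loses only a constant factor, so any better bound for total functions carries over.

The same extension exists whenever $f$ has at most $2^{n-t-8}$ undefined inputs, which answers the question of Podolskii and Sluch. With $2^{n-t}n^{O(1)}$ undefined inputs the gap can already be superpolynomial (Corollary~\ref{cor:count}). In the one-way model we obtain the exact equality $\CCone(F)=\NADTP(f)$ whenever $\sigma(U)\ge5\CCone(F)+10$ (Theorem~\ref{thm:oneway}).

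The condition on $\sigma(U)$ also covers functions that are undefined almost everywhere. Protocols of cost $t$ lift as soon as the domain of $f$ contains one of the following: a fixed small-bias set of $O(8^tn)$ points, a Hamming ball of radius $\sqrt{(3t+8)n}$, or a constant fraction of every affine subspace of codimension $O(t^4)$. For a random domain of any size, all functions on that domain satisfy $\DTP(f)=O(\CC(F)^6+\log n)$.

Two questions remain open. We locate the threshold only between about $\sigma(U)/3$ and $\sigma(U)+O(\log n)$. Also, our characterization concerns functions whose undefined inputs are \emph{contained} in $U$. For functions undefined on \emph{exactly} $U$ the condition is sufficient but not necessary, as the case of a hyperplane shows.

The proof of the extension theorem is elementary. A protocol for $F$ outputs something on every input, so it fills in the communication matrix. The resulting matrix has low rank, but it need not be invariant under the shifts $(x,y)\mapsto(x\oplus u,y\oplus u)$. If there is no large undefined rectangle, the matrix differs from its shifts in few entries. Low rank confines these differences to few rows and columns, by an argument of Gavinsky and Lovett~\cite{GL}. We then take a majority vote over the shifts, in the spirit of self-correction~\cite{BLR}. The result is a total XOR function, which the protocol computes correctly on most rows and columns. Finally, the players move any input into these rows and columns by playing the Karchmer--Wigderson game~\cite{KW} for majority. A related rounding statement, for Boolean functions close to Fourier-sparse ones, appears in~\cite{GOSSW}.

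For the converse we place the example of~\cite{PS} inside an arbitrary large sumset. The property of Hamming balls behind that example is also the basis of Ruzsa's niveau sets~\cite{Ruzsa,Green}.

Section~\ref{sec:prelim} fixes the notation and states the results we use. Section~\ref{sec:framework} develops the symmetrization procedure. The lifting theorems are proved in Section~\ref{sec:lifting} and the separations in Section~\ref{sec:separations}. Section~\ref{sec:special} treats specific domains.

\section{Preliminaries}\label{sec:prelim}

\subsection{Boolean cube and sumsets}

We identify $\cube$ with $\mathbb F_2^n$, assume $n\ge2$, and from now on write $x+y$ for $x\oplus y$. The density of a set $A\subseteq\cube$ is $\mu(A)=|A|/2^n$, and $A+B=\{a+b\mid a\in A,\ b\in B\}$. Logarithms are binary. Random vectors are uniform and independent unless stated otherwise.

\begin{definition}
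For $U\subseteq\cube$ let
\begin{equation}
\sigma(U)=\min\left\{\log\frac1{\mu(A)\mu(B)}\ \middle|\ A,B\ne\varnothing,\ A+B\subseteq U\right\},
\end{equation}
with $\sigma(\varnothing)=\infty$.
\end{definition}

If $U'\subseteq U$, then $\sigma(U')\ge\sigma(U)$. We use the following standard covering bound.

\begin{lemma}\label{lem:translates}
If $\mu(A)=\alpha>0$, then $\lceil n/\alpha\rceil$ translates of $A$ cover $\cube$.
\end{lemma}

\begin{proof}
Choose the translates at random. A fixed point is missed with probability at most $(1-\alpha)^{n/\alpha}\le e^{-n}$, and $2^ne^{-n}<1$.
\end{proof}

\subsection{Communication complexity and decision trees}

A partial function $f\colon\cube\to\{0,1,\perp\}$ has undefined set $\Und(f)=f^{-1}(\perp)$, and its domain $\Dom(f)$ is the complement of this set. A total function $g$ \emph{extends} $f$ if it agrees with $f$ on $\Dom(f)$. We write $F(x,y)=f(x+y)$ and $G(x,y)=g(x+y)$. Total functions of two arguments are viewed as matrices, and all ranks are over the reals.

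A protocol of cost $t$ is a protocol tree of depth at most $t$ with outputs at the leaves; see~\cite{KN}. It computes $F$ if it outputs $F(x,y)$ whenever $x+y\in\Dom(f)$. Its \emph{output matrix} records its output on all pairs $(x,y)$, including the undefined ones. The leaves partition this matrix into at most $2^t$ monochromatic rectangles, so its rank is at most $2^t$.

In a one-way protocol of cost $t$, Alice sends $h(x)\in\{0,1\}^t$ and Bob outputs a bit $\varphi(h(x),y)$. His output is not counted in the cost, so $\CC(F)\le\CCone(F)+1$.

A parity decision tree adaptively queries $\mathbb F_2$-linear functions of its input and must be correct on $\Dom(f)$. In the non-adaptive model the queries are fixed in advance. Alice can send the answers to these queries on $x$, so $\CCone(F)\le\NADTP(f)$.

\begin{theorem}[Hatami, Hosseini and Lovett~\cite{HHL}]\label{thm:hhl}
Every total $g\colon\cube\to\{0,1\}$ satisfies $\DTP(g)=O(\CC(G)^6)$.
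\end{theorem}

\subsection{The majority game}

\begin{theorem}[Valiant~\cite{Valiant}]\label{thm:valiant}
For odd $m$, the majority of $m$ bits is computed by a formula of depth $O(\log m)$ with binary AND and OR gates and no negations.
\end{theorem}

We need the following consequence, which is an instance of the correspondence of Karchmer and Wigderson~\cite{KW}.

\begin{lemma}\label{lem:game}
Let $m$ be odd. Suppose Alice holds $I\subseteq[m]$ and Bob holds $J\subseteq[m]$, where $|I|,|J|>m/2$. Then they can agree on an element of $I\cap J$ using $O(\log m)$ bits.
\end{lemma}

\begin{proof}
The formula from Theorem~\ref{thm:valiant} equals $1$ on the indicator vector of $I$ and $0$ on the indicator vector of $[m]\setminus J$. The players descend from the root while preserving this property. At an OR gate Alice names a child that equals $1$ on her vector. At an AND gate Bob names a child that equals $0$ on his. The variable they reach has its index in $I\cap J$.
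\end{proof}

\section{Symmetrization framework}\label{sec:framework}

\subsection{Nearly shift-invariant matrices of low rank}

For a matrix $M\colon\cube\times\cube\to\{0,1\}$ and a vector $u$, let $M^u(x,y)=M(x+u,y+u)$. The matrix $M$ is an XOR function exactly when $M^u=M$ for all $u$.

\begin{definition}
The \emph{asymmetry} of $M$ is
\begin{equation}
\eta(M)=\Pr_{x,y,u}[M(x,y)\ne M^u(x,y)].
\end{equation}
The \emph{majority function} of $M$ is the total function $g$ such that $g(z)$ is the most frequent value of $M(x,x+z)$ over $x\in\cube$. Ties are broken arbitrarily.
\end{definition}

If $M$ is the output matrix of a protocol for $F$, then its majority function extends $f$. We want to show that this extension is easy when $\eta(M)$ is small. Closeness of $G$ and $M$ in most entries would not be enough, since the identity matrix is close to the zero matrix. We need all the differences to lie in few rows and columns.

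The first step is essentially the argument used in~\cite{GL} for nearly monochromatic rectangles.

\begin{lemma}\label{lem:cover}
Let $E$ be a real matrix of rank at most $\rho$, in which an $\eta$ fraction of the entries are nonzero. Then there are a set of rows and a set of columns, each of density at most $\sqrt{\rho\eta}$, that together contain all nonzero entries.
\end{lemma}

\begin{proof}
We may assume $\eta>0$. Let $\theta=\sqrt{\eta/\rho}$, and take the rows in which more than a $\theta$ fraction of the entries are nonzero. Their density is at most $\eta/\theta=\sqrt{\rho\eta}$.

Among the remaining rows choose at most $\rho$ that span all of them, and take the columns in which some chosen row is nonzero. Their density is at most $\rho\theta=\sqrt{\rho\eta}$. Every remaining row vanishes outside these columns.
\end{proof}

\begin{theorem}\label{thm:symmetrize}
Let $M$ be a Boolean matrix of rank at most $r$ with majority function $g$, and let $\delta=\sqrt{32\,r\,\eta(M)}$. There are sets $X,Y\subseteq\cube$ of density at least $1-\delta$ such that
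\begin{equation}\label{eq:agree}
M(x,y)=g(x+y)\qquad\text{for all }x\in X,\ y\in Y.
\end{equation}
If $\delta\le1/4$, then also $\rank(G)\le2r$.
\end{theorem}

\begin{proof}
Let $\eta_u$ be the fraction of nonzero entries of $M-M^u$, so that $\E_u\eta_u=\eta(M)$. The matrix $M^u$ is obtained by permuting the rows and columns of $M$. Hence $\rank(M-M^u)\le2r$. By Lemma~\ref{lem:cover}, there are sets $R_u$ and $C_u$ of density at most $\sqrt{2r\eta_u}$ such that
\begin{equation}\label{eq:covered}
M(x,y)\ne M^u(x,y)\quad\Longrightarrow\quad x\in R_u\ \text{ or }\ y\in C_u.
\end{equation}
Define
\begin{equation}
X=\{x\mid\Pr_u[x\in R_u]<1/4\},\qquad Y=\{y\mid\Pr_u[y\in C_u]<1/4\}.
\end{equation}
By Markov's inequality and concavity of the square root,
\begin{equation}
1-\mu(X)\le4\,\E_u\,\mu(R_u)\le4\sqrt{2r\eta(M)}=\delta.
\end{equation}
The same bound holds for $Y$.

Fix $x\in X$ and $y\in Y$. By~\eqref{eq:covered}, the equality $M(x+u,y+u)=M(x,y)$ holds for more than half of all $u$. As $u$ varies, $(x+u,y+u)$ runs once through all pairs with sum $x+y$. So $M(x,y)$ is the strict majority value on these pairs, which proves~\eqref{eq:agree}.

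Now let $s=\rank(G)$, and choose a nonsingular $s\times s$ submatrix of $G$ with row set $P$ and column set $Q$. For every $u$, the same submatrix appears in $G$ on $(P+u)\times(Q+u)$. Moreover,
\begin{equation}
\E_u\bigl[\,|(P+u)\setminus X|+|(Q+u)\setminus Y|\,\bigr]\le2\delta s.
\end{equation}
Fix $u$ for which this count is at most $2\delta s$, and delete the rows outside $X$ and the columns outside $Y$. Each deletion lowers the rank by at most one. By~\eqref{eq:agree}, what remains is a submatrix of $M$. Hence $r\ge(1-2\delta)s$, and this is at least $s/2$ when $\delta\le1/4$.
\end{proof}

\subsection{From most rows and columns to all inputs}

For a total function $g$, let
\begin{equation}
L_g=\{w\mid g(z+w)=g(z)\text{ for all }z\}.
\end{equation}
This is a linear subspace. Rows $x$ and $x'$ of $G$ are equal exactly when $x+x'\in L_g$.

\begin{lemma}\label{lem:correct}
Let $g$ be total with $\rank(G)=s$. Suppose a protocol of cost $t$ computes $G$ on $X\times Y$, where $\mu(X),\mu(Y)\ge3/4$. Then $\CC(G)\le t+O(\log(s+2))$.
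\end{lemma}

\begin{proof}
A row of $G$ is determined by its entries in $s$ columns that span the column space. These entries are Boolean, so $G$ has at most $2^s$ distinct rows. Thus $L_g$ has at most $2^s$ cosets. The sets $X'=X+L_g$ and $Y'=Y+L_g$ are unions of cosets and have density at least $3/4$.

Let $m=16s+17$ and choose random vectors $u_1,\ldots,u_m$. Put
\begin{equation}
I(x)=\{i\mid x+u_i\in X'\},\qquad J(y)=\{i\mid y+u_i\in Y'\}.
\end{equation}
For fixed $x$, Hoeffding's inequality gives $\Pr[|I(x)|\le m/2]\le e^{-m/8}$. The same bound holds for $J(y)$. These sets depend only on the cosets of $x$ and $y$, and $2\cdot2^se^{-m/8}<1$. We can therefore fix $u_1,\ldots,u_m$ so that $|I(x)|,|J(y)|>m/2$ for all $x$ and $y$.

On input $(x,y)$, the players find $i\in I(x)\cap J(y)$ by Lemma~\ref{lem:game}. Alice chooses $x'\in X\cap(x+u_i+L_g)$, and Bob chooses $y'\in Y\cap(y+u_i+L_g)$. They run the given protocol on $(x',y')$ and obtain $g(x'+y')$. This equals $g(x+y)$, because $x'+y'\in x+y+L_g$. The total cost is $t+O(\log m)$.
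\end{proof}

\section{Polynomial relation between $\CC(F)$ and $\DTP(f)$}\label{sec:lifting}

This section proves the main theorem.

\begin{theorem}\label{thm:main}
Let $f$ be a partial function with $\CC(F)=t\ge1$ and $\Und(f)\subseteq U$. Suppose that
\begin{equation}
\sigma(U)\ge3t+8\qquad\text{or}\qquad|U|\le2^{n-t-8}.
\end{equation}
Then $f$ has a total extension $g$ with $\rank(G)\le2^{t+1}$ and $\CC(G)=O(t)$. In particular, $\DTP(f)=O(t^6)$. The implied constants are absolute.
\end{theorem}

We first show that either assumption forces the output matrix to have small asymmetry.

\begin{lemma}\label{lem:asymmetry}
Let $\Und(f)\subseteq U$, and let $M$ be a Boolean matrix that agrees with $F$ wherever $F$ is defined.
\begin{enumerate}
\item We have $\eta(M)\le\mu(U)/2$.
\item If $M$ can be partitioned into at most $K$ monochromatic rectangles, then $\eta(M)\le K^22^{-\sigma(U)}/2$.
\end{enumerate}
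\end{lemma}

\begin{proof}
Let $p_z=\Pr_x[M(x,x+z)=1]$. Then $\eta(M)=\E_z[2p_z(1-p_z)]$. The expression in brackets is at most $1/2$ and vanishes for $z\notin U$. This proves the first bound.

For the second bound fix $u$. Shifting the partition of $M$ by $(u,u)$ gives a partition of $M^u$. The set of entries where $M\ne M^u$ is the union of the rectangles
\begin{equation}
\bigl(A\cap(A'+u)\bigr)\times\bigl(B\cap(B'+u)\bigr),
\end{equation}
where $A\times B$ and $A'\times B'$ are parts of the partition with opposite values. If there are $K_b$ parts of value $b$, the number of such ordered pairs is $2K_0K_1\le K^2/2$.

Every entry $(x,y)$ of such a rectangle satisfies $x+y\in U$, since otherwise both $M(x,y)$ and $M^u(x,y)$ would equal $f(x+y)$. So each of these rectangles has density at most $2^{-\sigma(U)}$. Summing over them and averaging over $u$ gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
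Let $M$ be the output matrix of a protocol of cost $t$ for $F$, and let $g$ be its majority function. Then $g$ extends $f$, and $\rank(M)\le r=2^t$.

If $\sigma(U)\ge3t+8$, the second part of Lemma~\ref{lem:asymmetry} with $K=2^t$ gives
\begin{equation}
r\,\eta(M)\le2^{3t-1-\sigma(U)}\le2^{-9}.
\end{equation}
If $|U|\le2^{n-t-8}$, the first part gives $r\,\eta(M)\le2^t\cdot2^{-t-9}=2^{-9}$.

In both cases Theorem~\ref{thm:symmetrize} applies with $\delta\le1/4$. Thus $\rank(G)\le2^{t+1}$, and the protocol computes $G$ on a rectangle whose sides have density at least $3/4$. Lemma~\ref{lem:correct} gives $\CC(G)=O(t)$. By Theorem~\ref{thm:hhl}, $\DTP(f)\le\DTP(g)=O(t^6)$.
\end{proof}

For one-way protocols the same approach loses nothing in complexity.

\begin{theorem}\label{thm:oneway}
If $\CCone(F)=t$, $\Und(f)\subseteq U$ and $\sigma(U)\ge5t+10$, then $\NADTP(f)=t$.
\end{theorem}

\begin{proof}
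Let $M(x,y)=\varphi(h(x),y)$ be the output matrix of an optimal one-way protocol, and let $g$ be its majority function. The matrix $M$ has at most $2^t$ distinct rows. So its rank is at most $2^t$, and it can be partitioned into at most $2^{t+1}$ monochromatic rectangles. By Lemma~\ref{lem:asymmetry}, Theorem~\ref{thm:symmetrize} applies with
\begin{equation}
\delta\le\sqrt{32\cdot2^t\cdot2^{2t+1-\sigma(U)}}\le2^{-t-2}.
\end{equation}
Let $X$ and $Y$ be the resulting sets. We also have $\rank(G)\le2^{t+1}$.

Take $x,x'\in X$ with $h(x)=h(x')$, and put $w=x+x'$. We claim that $w\in L_g$. By~\eqref{eq:agree}, $g(x+y)=g(x'+y)$ for all $y\in Y$. Hence the real function $\psi(z)=g(z)-g(z+w)$ is nonzero on a set of density at most $\delta$.

Each row of the matrix $(\psi(a+b))_{a,b}$ is a difference of two rows of $G$. So this matrix is spanned by at most $2^{t+1}$ of its own rows. Their supports cover at most a $2^{t+1}\delta\le1/2$ fraction of the columns, and therefore some column is zero. Every column lists all values of $\psi$. Thus $\psi=0$, as claimed.

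Some message is sent on at least $(1-\delta)2^{n-t}>2^{n-t-1}$ elements of $X$. These elements lie in one coset of $L_g$, so $L_g$ has codimension at most $t$. The parities that define $L_g$ determine $g$, and hence $\NADTP(f)\le t$. The opposite inequality holds for every $f$.
\end{proof}

\section{Separations between $\CC(F)$ and $\DTP(f)$}\label{sec:separations}

We now show that lifting fails above the threshold, for every $U$. The construction intersects two sets. One keeps the undefined inputs inside $U$, and the other keeps large subspaces out of the undefined set.

\begin{lemma}\label{lem:plant}
Let $z+A+A\subseteq U$, where $\mu(A)\ge2^{-a}$. Let $\mu(C)\ge2^{-\ell}$, and suppose that $C+C$ contains no linear subspace of codimension at most $k$. Then there is a partial function $f$ with $f(z)=1$ and $f=0$ outside $U$ such that
\begin{equation}
\CCone(F)\le a+\ell+\log n+2\qquad\text{and}\qquad\DTP(f)>k.
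\end{equation}
\end{lemma}

\begin{proof}
By averaging, there is $v$ such that $S=A\cap(C+v)$ has density at least $2^{-a-\ell}$. Define
\begin{equation}
f(w)=\begin{cases}
1&\text{if }w=z,\\
0&\text{if }w\notin z+S+S,\\
\perp&\text{otherwise.}
\end{cases}
\end{equation}
Since $z+S+S\subseteq U$, the function is zero outside $U$.

By Lemma~\ref{lem:translates}, at most $2n\cdot2^{a+\ell}$ translates of $S$ cover the cube. Alice sends the index of a translate containing $x$. Bob outputs $1$ exactly when this translate contains $y+z$. If $x+y=z$, he outputs $1$. Whenever he outputs $1$, we have $x+y\in z+S+S$, so $f(x+y)\ne0$. The protocol is therefore correct and has the stated cost.

Suppose a parity decision tree of depth at most $k$ computes $f$. The inputs reaching the same leaf as $z$ form a set $z+V$, where $V$ is a linear subspace of codimension at most $k$. This leaf outputs $1$, so $z+V$ contains no $0$-input. Hence $V\subseteq S+S\subseteq C+C$, a contradiction.
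\end{proof}

For $C$ we use a Hamming ball, as in~\cite{PS}.

\begin{lemma}\label{lem:ball}
For every integer $0\le k<n$ there is a set $C$ with
\begin{equation}
\log\frac1{\mu(C)}\le\frac{(k+2)^2}{n}+\log(n+1)
\end{equation}
such that $C+C$ contains no linear subspace of codimension at most $k$.
\end{lemma}

\begin{proof}
Let $C$ consist of the vectors of weight at most $R=\lfloor(n-k-1)/2\rfloor$. Every vector in $C+C$ has weight less than $n-k$. A subspace of dimension $d\ge n-k$ projects bijectively onto some $d$ coordinates, so it contains a vector of weight at least $d$. Such a subspace is not contained in $C+C$.

Let $H$ be the binary entropy function. We use the standard bounds $\binom nR\ge2^{nH(R/n)}/(n+1)$ and $H(p)\ge1-(1-2p)^2$. Together with $0\le n-2R\le k+2$, they give the estimate on $\mu(C)$.
\end{proof}

\begin{theorem}\label{thm:separation}
For every nonempty $U\subseteq\cube$ and every integer $0\le k<n$ there is $f$ with $\Und(f)\subseteq U$ such that
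\begin{equation}
\CC(F)\le\CCone(F)+1\le\sigma(U)+O(k^2/n+\log n)\qquad\text{and}\qquad\DTP(f)>k.
\end{equation}
In particular, $k=\lfloor\sqrt n\rfloor$ gives $\CC(F)\le\sigma(U)+O(\log n)$ and $\DTP(f)\ge\sqrt n$.
\end{theorem}

\begin{proof}
Choose $A_0$ and $B_0$ with $A_0+B_0\subseteq U$ and $\mu(A_0)\mu(B_0)=2^{-\sigma(U)}$. By averaging, there is $z$ such that $A=A_0\cap(B_0+z)$ has density at least $2^{-\sigma(U)}$. Then $z+A+A\subseteq A_0+B_0\subseteq U$. Apply Lemma~\ref{lem:plant} with the set $C$ from Lemma~\ref{lem:ball}.
\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:separation} together give the characterization.

\begin{corollary}\label{cor:iff}
For a sequence of sets $U_n\subseteq\cube$ the following are equivalent.
\begin{enumerate}
\item There is a polynomial $P$ such that $\DTP(f)\le P(\CC(F))$ for all $n$ and all $f$ on $n$ bits with $\Und(f)\subseteq U_n$.
\item There is $c>0$ such that $\sigma(U_n)\ge n^c$ for all sufficiently large $n$.
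\end{enumerate}
\end{corollary}

\begin{proof}
Assume the second statement and let $t=\CC(F)$. If $t=0$, then $\DTP(f)=0$. If $t\ge1$ and $3t+8\le\sigma(U_n)$, Theorem~\ref{thm:main} applies. Otherwise, for large $n$ we have $\DTP(f)\le n\le(3t+8)^{1/c}$. The finitely many remaining values of $n$ only affect the constant term of $P$.

If the second statement fails, then $\sigma(U_n)\le n^{o(1)}$ along an infinite subsequence. Along it, Theorem~\ref{thm:separation} gives functions with $\CC(F)\le n^{o(1)}$ and $\DTP(f)\ge\sqrt n$.
\end{proof}

The cardinality bound in Theorem~\ref{thm:main} is also nearly optimal.

\begin{corollary}\label{cor:count}
For every integer $0\le j\le n$ there is $f$ such that $t=\CC(F)$ satisfies $j\le t\le j+O(\log n)$, the number of undefined inputs is at most $2^{n-t}n^{O(1)}$, and $\DTP(f)\ge\sqrt n$.
\end{corollary}

\begin{proof}
Let $U$ be a linear subspace of codimension $j$. Apply Lemmas~\ref{lem:plant} and~\ref{lem:ball} with $A=U$, $z=0$ and $k=\lfloor\sqrt n\rfloor$. This gives $\DTP(f)\ge\sqrt n$ and $t\le j+O(\log n)$. Consequently $|\Und(f)|\le2^{n-j}\le2^{n-t}n^{O(1)}$.

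If $(x,x)$ and $(x',x')$ reach the same leaf of a protocol for $F$, then so does $(x,x')$. This leaf outputs $1$, so $x+x'\in U$. Thus the protocol has at least $2^j$ leaves, and $t\ge j$.
\end{proof}

\begin{remark}
With slightly more communication the query complexity can be made almost linear. An index code for a graph on $[n]$ is an encoding of $x\in\cube$ from which each $x_i$ can be recovered given the bits of $x$ at the neighbors of $i$. For every $\varepsilon>0$ and all large $n$, Lubetzky and Stav~\cite{LS} construct a graph that has an index code of length at most $n^\varepsilon$, while every $\mathbb F_2$-linear index code has length at least $n^{1-\varepsilon}$.

Let $C$ be a largest set of inputs with the same short encoding. No vector of $C+C$ equals $1$ at a vertex and $0$ at all its neighbors. So the parities defining any subspace $V\subseteq C+C$ form a linear index code. Using this $C$ in the proof of Theorem~\ref{thm:separation} gives $\CC(F)\le\sigma(U)+O(n^\varepsilon)$ and $\DTP(f)\ge n^{1-\varepsilon}$.
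\end{remark}

\section{Special Domains}\label{sec:special}

We finish with three kinds of domains that satisfy the hypothesis of Theorem~\ref{thm:main}. Throughout, $t=\CC(F)\ge1$.

A distribution $\nu$ on $\cube$ is \emph{$\varepsilon$-biased} if $|\E_{z\sim\nu}(-1)^{\langle\gamma,z\rangle}|\le\varepsilon$ for all $\gamma\ne0$. The next bound is a case of the expander mixing lemma.

\begin{lemma}\label{lem:bias}
If $\Dom(f)$ supports an $\varepsilon$-biased distribution, then $\sigma(\Und(f))\ge2\log(1/\varepsilon)$.
\end{lemma}

\begin{proof}
Let $\nu$ be this distribution, and let $A+B\subseteq\Und(f)$, where $\alpha=\mu(A)$ and $\beta=\mu(B)$ are positive. Write $\widehat{1_A}(\gamma)=\E_x[1_A(x)(-1)^{\langle\gamma,x\rangle}]$. Fourier expansion, the Cauchy--Schwarz inequality and Parseval's identity give
\begin{equation}
0=\E_{x,\,z\sim\nu}[1_A(x)1_B(x+z)]
=\sum_\gamma\widehat{1_A}(\gamma)\widehat{1_B}(\gamma)\,\E_{z\sim\nu}(-1)^{\langle\gamma,z\rangle}
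\ge\alpha\beta-\varepsilon\sqrt{\alpha\beta}.
\end{equation}
Hence $\alpha\beta\le\varepsilon^2$.
\end{proof}

\begin{corollary}
Let $m\ge1$ be arbitrary, and let $D$ be the set formed by $m$ independent random points of $\cube$. With probability at least $1-2^{1-n}$ both of the following hold.
\begin{enumerate}
\item Every $f$ with $\Dom(f)\supseteq D$ and $n\,2^{3t+10}\le m$ satisfies $\DTP(f)=O(t^6)$.
\item Every $f$ with $\Dom(f)=D$ satisfies $\DTP(f)=O(t^6+\log n)$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Hoeffding's inequality and a union bound, the empirical distribution of the points is $\sqrt{4n/m}$-biased, except with probability at most $2^n\cdot2e^{-2n}\le2^{1-n}$. In that case Lemma~\ref{lem:bias} gives $\sigma(\Und(f))\ge\log(m/(4n))$ for every $f$ defined on $D$. The first statement now follows from Theorem~\ref{thm:main}.

For the second statement it remains to consider $m<n\,2^{3t+10}$. A random linear map to $\lceil2\log m\rceil$ bits is injective on $D$ with probability at least $1/2$. Querying such a map determines the input, so $\DTP(f)=O(t+\log n)$.
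\end{proof}

\begin{corollary}
If $\Dom(f)$ contains a Hamming ball of integer radius $d\ge\sqrt{(3t+8)n}$, then $\DTP(f)=O(t^6)$.
\end{corollary}

\begin{proof}
Let $z$ be the center of the ball, and let $A+B\subseteq\Und(f)$ with $A$ and $B$ nonempty. Every point of $B+z$ is at distance more than $d$ from $A$. The distance from a point to $A$ changes by at most one when a bit is flipped. By the bounded differences inequality~\cite{McD}, it deviates from its mean $\lambda$ by at least $b\ge0$ in a given direction with probability at most $e^{-2b^2/n}$. Therefore
\begin{equation}
\mu(A)\mu(B)\le\exp\left(-\frac{2\lambda^2+2\max(d-\lambda,0)^2}{n}\right)\le e^{-d^2/n}.
\end{equation}
So $\sigma(\Und(f))\ge d^2/n\ge3t+8$, and Theorem~\ref{thm:main} applies.
\end{proof}

The functions of~\cite{PS} are defined on a ball of radius $k$, have $t=O(k^2/n+\log n)$, and need $k+1$ parity queries. Hence the radius $\sqrt{tn}$ is of the right order.

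The last application uses almost-periodicity.

\begin{theorem}[Schoen and Sisask~{\cite[Theorem 3.2]{SS}}]\label{thm:ss}
Let $0<\varepsilon<1$ and $A,B,U\subseteq\cube$, where $\mu(A),\mu(B)\ge\alpha>0$. There is a linear subspace $V$ of codimension $O(\varepsilon^{-2}\log^2(2/(\varepsilon\alpha))\log^2(2/\alpha))$ such that, for random $a\in A$, $b\in B$ and $v\in V$,
\begin{equation}
\bigl|\Pr[a+b\in U]-\Pr[a+b+v\in U]\bigr|\le\varepsilon.
\end{equation}
\end{theorem}

\begin{corollary}
For every $0<\varepsilon<1$ there is a constant $C$ with the following property. If $f$ is defined on more than an $\varepsilon$ fraction of every affine subspace of codimension at most $Ct^4$, then $\DTP(f)=O(t^6)$.
\end{corollary}

\begin{proof}
Let $U=\Und(f)$ and suppose that $\sigma(U)<3t+8$. Then $A+B\subseteq U$ for some sets of density at least $2^{-3t-8}$. For a suitable $C$, Theorem~\ref{thm:ss} gives a subspace $V$ of codimension at most $Ct^4$ with $\Pr[a+b+v\in U]\ge1-\varepsilon$. So $U$ occupies at least a $1-\varepsilon$ fraction of some coset of $V$, contrary to the assumption. Thus $\sigma(U)\ge3t+8$, and Theorem~\ref{thm:main} applies.
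\end{proof}

\end{document}
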